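\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,cite}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bz}{\bm{z}}
\newcommand{\mm}{\bm{m}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Separation from pure states outside a polar set for the bulk-surface
coupled Cahn-Hilliard system with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
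\maketitle

\begin{abstract}
\noindent
We study the bulk-surface Cahn-Hilliard system with a Dirichlet or Robin
transmission condition in a smooth bounded domain of $\mathbb R^d$,
$d\in\{2,3\}$. For the logarithmic potential in three dimensions, the bulk
phase variable was known to be separated from the pure states $\pm1$ for large
times and for almost every time. We prove that, for every $\tau>0$, it is
separated uniformly for \emph{all} $t\ge\tau$ away from a compact set of zero
Newtonian capacity. We also prove that the times at which a pure state is
attained form a set of zero $\frac14$-dimensional Hausdorff measure. For a
singular potential with no growth assumption, these times have Hausdorff
dimension at most $(d-2)/4$. Finally, we give integral conditions under which
the exceptional sets are empty. They allow the derivative of the potential to
grow like $\delta^{-1/3}$ in three dimensions and like $|\ln\delta|^{1/2}$ in
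two dimensions, where $\delta$ is the distance to $\pm1$. We do not decide
whether the exceptional sets are always empty for the logarithmic potential in
three dimensions.
\end{abstract}

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} describes how a binary mixture separates
into its components. Its unknowns are a phase-field $\varphi$ with values in
$[-1,1]$ and a chemical potential $\mu$. The values $\varphi=\pm1$ are the pure
states. In a smooth bounded domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$,
the equation reads
\begin{equation}\label{CH}
\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)
\qquad\text{in }\Omega\times(0,+\infty).
\end{equation}
To model the interaction with the wall $\Gamma=\partial\Omega$, Liu and Wu
\cite{LW} coupled \eqref{CH} to a second Cahn-Hilliard equation for a surface
phase-field $\psi$. Knopf and Lam \cite{KL} introduced a Robin relaxation of the
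transmission condition $\varphi|_\Gamma=\psi$. Both models are covered by
\begin{equation}\label{dyn}
\left\{
\begin{array}{ll}
\dn\mu=0,\qquad K\dn\varphi=\psi-\varphi,&\quad\text{on }\Gamma\times(0,+\infty),\\[2pt]
\partial_t\psi=\Delta_\Gamma\theta,\qquad
\theta=\dn\varphi-\Delta_\Gamma\psi+G'(\psi),&\quad\text{on }\Gamma\times(0,+\infty),
\end{array}\right.
\end{equation}
with $K\in[0,+\infty)$. We prescribe
\begin{equation}\label{ini}
\varphi|_{t=0}=\varphi_0\quad\text{in }\Omega,\qquad
\psi|_{t=0}=\psi_0\quad\text{on }\Gamma.
\end{equation}
We write $F'=\beta+\pi$ and $G'=\beta_\Gamma+\pi_\Gamma$, where $\beta$,
$\beta_\Gamma$ are increasing and blow up at $\pm1$, and $\pi$, $\pi_\Gamma$ are
Lipschitz. The main example is the logarithmic potential
\begin{equation}\label{log}
W_{\log}(r)=\frac\Theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\Theta_c}2r^2,
\qquad \Theta,\Theta_c>0.
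\end{equation}
A solution is called strictly separated on a set if it keeps a positive
distance from $\pm1$ there. On such a set the singularity of the potential
plays no role.

Let us recall what is known for \eqref{CH} with homogeneous Neumann conditions.
In two dimensions, separation after any positive time goes back to Miranville
and Zelik \cite{MZ}. The assumptions were relaxed in \cite{GGG}, and then by Gal
and Poiatti \cite{GP} to $|\beta(\pm(1-\delta))|\ge c|\ln\delta|^\kappa$ with
$\kappa>1/2$. In three dimensions, the same property is known for algebraic
growth $\delta^{-p}$, see \cite{MZ,LP}. To our knowledge the best range is
$p>3/7$, due to Londen and Petzeltov\'a \cite{LP}. For \eqref{log} in three
dimensions, separation holds for large times \cite{AW} and for almost every time
(see, e.g., \cite{GKW}). Separation at all positive times is a long-standing open
problem, see \cite{Mi,KS}. It has been proved for the nonlocal equation \cite{Po}
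and for a relaxed equation containing $\partial_t\mu$ \cite{CGM,CGGGR}.

For problem \eqref{CH}--\eqref{ini}, Lv and Wu \cite{LvWu} proved eventual
separation for $d\in\{2,3\}$. They also proved instantaneous separation for $d=2$
under the assumption of \cite{GGG} or that of \cite{GP}. Knopf and Stange
\cite{KS} treated a more general convective system. For $d=3$ they obtained
separation at almost every time and, for potentials of logarithmic type, uniform
separation of the surface variable. These results give no bound on the dimension
of the set of exceptional times. They also do not prevent the points where
$|\varphi|=1$ from sweeping out an open subset of $\Omega$ as time varies.

In this paper we improve the separation theorems of \cite{LvWu} and the above
results of \cite{KS} for problem \eqref{CH}--\eqref{ini}, for every
$K\in[0,+\infty)$.
\begin{itemize}
\item[(1)] \emph{Instantaneous separation.} We give an integral condition on
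$\beta$ that implies separation after any positive time (Theorem \ref{inst}).
For $d=3$ it covers every exponent $p\ge1/3$. For $d=2$ it is strictly weaker
than both assumptions of \cite{LvWu} and covers $\kappa=1/2$.
\item[(2)] \emph{Exceptional times.} With no growth assumption, the times at which
a pure state is attained have Hausdorff dimension at most $(d-2)/4$. For
\eqref{log} in three dimensions, their $\frac14$-dimensional measure vanishes
(Theorem \ref{times}).
\item[(3)] \emph{Separation outside a polar set.} For \eqref{log} in three
dimensions, the points of $\overline\Omega$ at which a pure state is attained at
some time $t\ge\tau$ form a compact subset of $\Omega$ of zero Newtonian capacity.
Away from this set, separation is uniform on $[\tau,+\infty)$
(Theorem \ref{points}).
\end{itemize}
For algebraic growth with $0<p<1/3$, the dimension bounds in (2) and (3) improve,
and they tend to zero as $p\uparrow1/3$. We do not prove that the exceptional sets
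are empty for \eqref{log} in three dimensions. That question remains open.

Results (2) and (3) are modelled on the partial regularity theory for the
Navier-Stokes equations \cite{Le,Sc,CKN}, but the proofs are different. The known
bound $\mu\in L^\infty_tH^1_x\cap L^2_tH^3_x$ makes $\mu(t)$ bounded for almost
every $t$ and says little about individual times. What is missing is time
regularity of $\mu$, and its equation contains the unbounded coefficient
$\beta'(\varphi)$. We use convexity instead. It gives a Radon measure $\lambda$ on
the time axis such that
\[
\frac1h\int_t^{t+h}\|\nabla\mu(t')-\nabla\mu(t)\|_{L^2(\Omega)}^2\dd t'
\le\lambda([t,t+h])\qquad\text{for all }t,h>0.
\]
This estimate adapts ideas from the theory of convex gradient flows: the
monotonicity of the slope \cite{Br}, and the time regularity and error estimates
of Savar\'e \cite{Sa} and of Nochetto, Savar\'e and Verdi \cite{NSV}. It bounds
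local averages of $\mu$ from above. A mean value formula bounds the same averages
from below at points where $|\varphi|=1$; this device is familiar from the
biharmonic obstacle problem \cite{CF}. For (3), we compare the two bounds after
integrating them against a measure of finite energy.

Section 2 contains the assumptions and the main results. In Section 3 we prove
the oscillation estimate above. Section 4 contains the elliptic lemmas and the
proof of (1), and Section 5 the proofs of (2) and (3). Standard tools are
collected in the Appendix.

\section{Main Results}

\subsection{Preliminaries}
Throughout, $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain with
smooth boundary $\Gamma$. We take $\Gamma$ connected, so that the
Poincar\'e-Wirtinger inequality holds on $\Gamma$, as in \cite{LvWu}. Bold letters
denote bulk-surface pairs, such as $\bphi=(\varphi,\psi)$, $\bmu=(\mu,\theta)$ and
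$\bu=(u,u_\Gamma)$. We set
\[
\cL^q=L^q(\Omega)\times L^q(\Gamma),\qquad \cH^k=H^k(\Omega)\times H^k(\Gamma),
\]
and denote the inner product of $\cL^2$ by $(\cdot,\cdot)$. Let $\cH^1_K=\cH^1$ for
$K>0$, and $\cH^1_K=\{\bu\in\cH^1:u|_\Gamma=u_\Gamma\}$ for $K=0$. Let
\[
\mathcal W^2_K=\{\bu\in\cH^2:\ K\dn u=u_\Gamma-u\text{ on }\Gamma\}.
\]
With $\chi(K)=1/K$ for $K>0$ and $\chi(0)=0$, we define
\begin{align*}
\langle\bu,\bz\rangle_*&=\int_\Omega\nabla u\cdot\nabla z\dd x
+\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma\dd S,
\qquad |\bu|_*^2=\langle\bu,\bu\rangle_*,\\
\mathfrak a(\bu,\bz)&=\langle\bu,\bz\rangle_*
+\chi(K)\int_\Gamma(u_\Gamma-u)(z_\Gamma-z)\dd S.
\end{align*}
The free energy is
\[
E(\bu)=\tfrac12\mathfrak a(\bu,\bu)+\int_\Omega F(u)\dd x+\int_\Gamma G(u_\Gamma)\dd S.
\]
For a function $\omega$ on $\mathbb R^d$ we write $\omega_r=r^{-d}\omega(\cdot/r)$.
For a function $f$ of time, $f_I=|I|^{-1}\int_If\dd t$ is its average over an
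interval $I$.

We denote Hausdorff measure by $\mathscr H^s$ and Hausdorff dimension by $\dim$. A
compact set in $\mathbb R^3$ is \emph{polar}, or has zero Newtonian capacity, if it
carries no probability measure $\varsigma$ with
$\iint|x-x'|^{-1}\dd\varsigma\dd\varsigma<+\infty$. In space-time we use the metric
\[
\mathrm d_*\big((x,t),(x',t')\big)=|x-x'|+|t-t'|^{1/4}
\]
and the corresponding Hausdorff dimension $\dim_*$. Note that
$\dim_*\mathbb R^{3+1}=7$.

\subsection{The initial boundary value problem}
The standing assumptions are those of \cite{LvWu}. Let $F=\widehat\beta+\widehat\pi$
and $G=\widehat\beta_\Gamma+\widehat\pi_\Gamma$.
\begin{description}
\item[(A1)] $\widehat\beta,\widehat\beta_\Gamma\in C([-1,1])\cap C^2(-1,1)$. Their
derivatives $\beta,\beta_\Gamma$ tend to $\pm\infty$ at $\pm1$ and satisfy
$\beta',\beta_\Gamma'\ge\varpi>0$. The functions
$\widehat\beta,\widehat\beta_\Gamma,\beta,\beta_\Gamma$ vanish at $0$.
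\item[(A2)] $|\beta|\le\varrho|\beta_\Gamma|+c_0$ on $(-1,1)$ for some $\varrho,c_0>0$.
\item[(A3)] $\pi=\widehat\pi'$ and $\pi_\Gamma=\widehat\pi_\Gamma'$ are Lipschitz on
$\mathbb R$, with a common constant $\gamma$.
\item[(A4)] $(\varphi_0,\psi_0)\in\cH^1_K$, $|\varphi_0|\le1$, $|\psi_0|\le1$, and the
mean values of $\varphi_0$ and $\psi_0$ lie in $(-1,1)$.
\end{description}
We use the following results of \cite{LvWu}: Proposition 2.1 for (i), Proposition
3.2 for (ii), Lemmas 3.2--3.5 for (iii), and Theorem 2.1 for (iv).

\begin{proposition}[\cite{LvWu}]\label{known}
Assume {\rm(A1)--(A4)} and $K\in[0,+\infty)$.
\begin{itemize}
\item[\rm(i)] Problem \eqref{CH}--\eqref{ini} has a unique global weak solution
$(\bphi,\bmu)$, and $\bphi\in C([0,+\infty);\cL^2)$. For almost every $t$, we have
$\bphi(t)\in\mathcal W^2_K$ and the equations for $\mu$ and $\theta$ hold almost
everywhere. Moreover,
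\begin{equation}\label{weak}
(\bphi(t)-\bphi(s),\bz)=-\int_s^t\langle\bmu(t'),\bz\rangle_*\dd t',
\qquad\forall\,\bz\in\cH^1,\ 0\le s<t.
\end{equation}
\item[\rm(ii)] For all $0\le s<t$,
\begin{equation}\label{energy}
E(\bphi(s))-E(\bphi(t))=\int_s^t|\bmu(t')|_*^2\dd t'.
\end{equation}
\item[\rm(iii)] We have $\partial_t\bphi\in L^2_{\rm loc}((0,+\infty);\cH^1)$. For every
$\tau>0$ there is $M(\tau)$ such that, for almost every $t\ge\tau$,
\begin{equation}\label{bounds}
\|\bphi(t)\|_{\cH^2}+\|\bmu(t)\|_{\cH^1}+\|\beta(\varphi(t))\|_{L^4(\Omega)}
+\|\beta_\Gamma(\psi(t))\|_{L^2(\Gamma)}\le M(\tau).
\end{equation}
\item[\rm(iv)] There are $T_{\rm SP}>0$ and $\delta_1>0$ such that
$\|\bphi(t)\|_{\cL^\infty}\le1-\delta_1$ for $t\ge T_{\rm SP}$.
\end{itemize}
\end{proposition}
Here $\|\bu\|_{\cL^\infty}=\max\{\|u\|_{L^\infty(\Omega)},\|u_\Gamma\|_{L^\infty(\Gamma)}\}$.
The functions $\varphi$ and $\psi$ are continuous for $t>0$, see Section
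\ref{every}. We can therefore define the set of exceptional times, the contact set
and its spatial projection:
\begin{align*}
\mathcal T&=\{t>0:\ \|\bphi(t)\|_{\cL^\infty}=1\},\\
\mathcal C_\tau&=\{(x,t)\in\overline\Omega\times[\tau,+\infty):\ |\varphi(x,t)|=1\},\\
\mathcal S_\tau&=\{x\in\overline\Omega:\ |\varphi(x,t)|=1\text{ for some }t\ge\tau\}.
\end{align*}
By continuity and (iv), $\mathcal T$ is bounded and relatively closed in
$(0,+\infty)$, and $\mathcal C_\tau$, $\mathcal S_\tau$ are compact.

\subsection{Statement of main results}
The growth of $\beta$ is measured by the nonincreasing functions
\[
b_\pm(\delta)=|\beta(\pm(1-\delta))|\quad\text{for }0<\delta\le1,\qquad
b_\pm(\delta)=0\quad\text{for }\delta>1.
\]
We consider two additional assumptions, each imposed for both signs.
\begin{description}
\item[(A5)] $\displaystyle\int_0^{1/2}\frac{b_\pm(\delta)^2}{\delta\ln^2\delta}\dd\delta=+\infty$
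if $d=2$, and
$\displaystyle\int_0^{1/2}\frac{b_\pm(\delta)^{3/2}}{\delta^{1/2}}\dd\delta=+\infty$ if $d=3$.
\item[(A6)] There are $p\in[0,1/3)$ and $c>0$ such that, for all small $\delta$,
\[
b_\pm(\delta)\ge c|\ln\delta|\quad\text{if }p=0,\qquad
b_\pm(\delta)\ge c\,\delta^{-p}\quad\text{if }p>0.
\]
In this case we set $a_p=(1-3p)/(1+p)\in(0,1]$.
\end{description}
The logarithmic potential \eqref{log} satisfies (A6) with $p=0$, so that $a_p=1$.
In the three theorems below, (A1)--(A4) hold, $K\in[0,+\infty)$, and $\bphi$ is the
global weak solution.

\begin{theorem}[Instantaneous separation]\label{inst}
Let $d\in\{2,3\}$ and assume {\rm(A5)}. For every $\tau>0$ there is $\delta>0$ such
that
\[
\|\varphi(t)\|_{L^\infty(\Omega)}\le1-\delta,\qquad
\|\psi(t)\|_{L^\infty(\Gamma)}\le1-\delta,\qquad\forall\,t\ge\tau.
\]
The constant $\delta$ depends on the solution only through $M(\tau)$.
\end{theorem}

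\begin{theorem}[Exceptional times]\label{times}
{\rm(1)} Let $d\in\{2,3\}$. Then $\dim\mathcal T\le(d-2)/4$.

{\rm(2)} Let $d=3$ and assume {\rm(A6)}. Then $\mathscr H^{a_p/4}(\mathcal T)=0$. In
particular, $\mathscr H^{1/4}(\mathcal T)=0$ for the logarithmic potential.
\end{theorem}

\begin{theorem}[Separation outside a polar set]\label{points}
Let $d=3$, assume {\rm(A6)}, and let $\tau>0$. Then $\mathcal S_\tau$ is a compact
polar subset of $\Omega$, and
\[
\dim\mathcal S_\tau\le\dim_*\mathcal C_\tau\le a_p.
\]
For every compact set $D\subset\overline\Omega\setminus\mathcal S_\tau$ there is
$\delta>0$ such that
\[
|\varphi|\le1-\delta\ \text{ on }D\times[\tau,+\infty),\qquad
|\psi|\le1-\delta\ \text{ on }\Gamma\times[\tau,+\infty).
\]
\end{theorem}

\begin{remark}
Theorem 2.2 of \cite{LvWu} concerns $d=2$. It assumes either
$b_\pm(\delta)\ge c|\ln\delta|^\kappa$ for small $\delta$, with $\kappa>1/2$, or
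$\beta'\le Ce^{C|\beta|^q}$ with $q\in[1,2)$. The second condition implies the first
with $\kappa=1/q$, because
\[
\delta=\int_{b_+(\delta)}^{+\infty}\frac{\dd y}{\beta'(\beta^{-1}(y))}
\ge C^{-1}e^{-C(b_+(\delta)+1)^q},
\]
and similarly for $b_-$. Thus both imply (A5). Condition (A5) also allows
$b_\pm\sim|\ln\delta|^{1/2}(\ln|\ln\delta|)^{-1/2}$ for $d=2$, and
$b_\pm\sim\delta^{-1/3}|\ln\delta|^{-2/3}$ for $d=3$.
\end{remark}

\begin{remark}
The exponent $1/3$ cannot be lowered by using only the bound \eqref{bounds} at a
fixed time. Suppose $d=3$, $0\in\Omega$, and $b_+(\delta)=\delta^{-p}$ for small
$\delta$, with $0<p<1/3$. Near the origin, $u=1-|x|^{2/(1+p)}$ belongs to $H^2$, and
$-\Delta u$ and $\beta(u)$ are multiples of $|x|^{-2p/(1+p)}\in H^1$. Yet $u(0)=1$.
Theorems \ref{times} and \ref{points} use the evolution in an essential way. We do
not know whether their exponents are optimal.
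\end{remark}

\section{Basic Properties of Global Weak Solutions}

\subsection{The chemical potentials at every time}\label{every}
Let $\bu\in\mathcal W^2_K$ satisfy $|u|<1$ and $|u_\Gamma|<1$ almost everywhere. Set
\[
\bmu[\bu]=\big(-\Delta u+\beta(u)+\pi(u),\
\dn u-\Delta_\Gamma u_\Gamma+\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)\big).
\]
Let $\cE_M$ be the set of all such $\bu$ with
\[
\|\bu\|_{\cH^2}+\|\bmu[\bu]\|_{\cH^1}+\|\beta(u)\|_{L^4(\Omega)}
+\|\beta_\Gamma(u_\Gamma)\|_{L^2(\Gamma)}\le M.
\]
The elements of $\cE_M$ are uniformly H\"older continuous with exponent $1/2$.
Integration by parts gives, for $\bu\in\cE_M$ and $\bz\in\cH^1_K$,
\begin{equation}\label{ell}
(\bmu[\bu],\bz)=\mathfrak a(\bu,\bz)+\int_\Omega(\beta+\pi)(u)\,z\dd x
+\int_\Gamma(\beta_\Gamma+\pi_\Gamma)(u_\Gamma)\,z_\Gamma\dd S.
\end{equation}

\begin{lemma}\label{compact}
The set $\cE_M$ is compact in $C(\overline\Omega)\times C(\Gamma)$. If
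$\bu_n\in\cE_M$ and $\bu_n\to\bu$ uniformly, then
$\bmu[\bu_n]\rightharpoonup\bmu[\bu]$ in $\cH^1$.
\end{lemma}
\begin{proof}
Relative compactness follows from the $\cH^2$ bound. If $\bu_n\to\bu$ uniformly,
then $\bu_n\rightharpoonup\bu$ in $\cH^2$, so $\bu\in\mathcal W^2_K$. Fatou's lemma
and (A1) give $|u|<1$ and $|u_\Gamma|<1$ almost everywhere. Hence
$\beta(u_n)\to\beta(u)$ almost everywhere, and weakly in $L^4(\Omega)$ since the
sequence is bounded there. The same argument applies on $\Gamma$. Therefore
$\bmu[\bu_n]\rightharpoonup\bmu[\bu]$ in $\cL^2$, and by boundedness in $\cH^1$.
Weak lower semicontinuity of the norms gives $\bu\in\cE_M$.
\end{proof}

By Proposition \ref{known} and Lemma \ref{compact}, $\bphi(t)\in\cE_{M(\tau)}$ for
\emph{every} $t\ge\tau$, and $\bphi$ is continuous on $(0,+\infty)$ with values in
$C(\overline\Omega)\times C(\Gamma)$. From now on we use the representative
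\[
\bmu(t)=\bmu[\bphi(t)],\qquad t>0.
\]
It is weakly continuous in $\cH^1$. We write $\mm(t)=(m(t),m_\Gamma(t))$ for the
pair obtained by subtracting from $\mu(t)$ and $\theta(t)$ their mean values. These
mean values are bounded on $[\tau,+\infty)$, and $|\cdot|_*$ is equivalent to the
$\cH^1$ norm on pairs with zero means.

\subsection{Oscillation of the chemical potentials in time}
Define the absolutely continuous Radon measure
\[
\dd\nu=\|\partial_t\bphi(t)\|_{\cH^1}^2\dd t\qquad\text{on }(0,+\infty).
\]

\begin{proposition}[Oscillation estimate]\label{osc}
There is a Radon measure $\lambda\ge\nu$ on $(0,+\infty)$ such that
\begin{equation}\label{key}
\frac1{t-s}\int_s^t|\bmu(t')-\bmu(s)|_*^2\dd t'\le\lambda([s,t]),
\qquad\forall\,0<s<t.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. Convexity.} The convexity of $\widehat\beta$ and
$\widehat\beta_\Gamma$, together with (A3) and \eqref{ell}, gives for all $s,t>0$
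\begin{equation}\label{convex}
E(\bphi(t))\ge E(\bphi(s))+(\bmu(s),\bphi(t)-\bphi(s))
-\frac\gamma2\|\bphi(t)-\bphi(s)\|_{\cL^2}^2.
\end{equation}
Exchanging $s$ and $t$ and adding, we obtain
\begin{equation}\label{monot}
(\bmu(t)-\bmu(s),\bphi(t)-\bphi(s))\ge-\gamma\|\bphi(t)-\bphi(s)\|_{\cL^2}^2.
\end{equation}
By the Cauchy-Schwarz inequality, we also have
\begin{equation}\label{CS}
\|\bphi(t)-\bphi(s)\|_{\cH^1}^2\le(t-s)\,\nu([s,t]),\qquad 0<s<t.
\end{equation}

\emph{Step 2. Almost monotonicity of $|\bmu|_*$.} For $h>0$ let
$\bmu^h(t)=h^{-1}\int_t^{t+h}\bmu\dd t'$. This function is locally Lipschitz with
values in $\cH^1$. Take $\bz=\bmu(t+h)-\bmu(t)$ in \eqref{weak}, and use
\eqref{monot} and \eqref{CS}. For almost every $t$ we find
\begin{align*}
\frac{\mathrm d}{\mathrm dt}|\bmu^h(t)|_*^2
&=\frac2h\langle\bmu^h(t),\bmu(t+h)-\bmu(t)\rangle_*\\
&=-\frac2{h^2}\big(\bphi(t+h)-\bphi(t),\bmu(t+h)-\bmu(t)\big)
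\le\frac{2\gamma}h\,\nu([t,t+h]).
\end{align*}
Let $L$ be the set of Lebesgue points of $\bmu$ as an $\cH^1$-valued function; it
has full measure. Integrating between points $s<t$ of $L$ and letting $h\to0$, we get
\[
|\bmu(t)|_*^2\le|\bmu(s)|_*^2+2\gamma\,\nu([s,t]).
\]
Thus
\[
N(t)=2\gamma\int_1^t\|\partial_t\bphi\|_{\cH^1}^2\dd t'-|\bmu(t)|_*^2
\]
is nondecreasing and locally bounded on $L$. Let $\lambda_0$ be the
Lebesgue-Stieltjes measure of a nondecreasing extension of $N|_L$ to $(0,+\infty)$.
For $s<t'$ in $L$, we have
\begin{equation}\label{drop}
|\bmu(s)|_*^2-|\bmu(t')|_*^2\le N(t')-N(s)\le\lambda_0([s,t']).
\end{equation}
The inequality between the outer terms extends to every $s>0$ and every $t'\in L$
with $t'>s$. Indeed, take $s_n\in L$ with $s_n\downarrow s$, and use the weak
continuity of $\bmu$ and the weak lower semicontinuity of $|\cdot|_*$.

\emph{Step 3. Conclusion.} Combining \eqref{energy}, \eqref{convex}, \eqref{weak}
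with $\bz=\bmu(s)$, and \eqref{CS}, we obtain
\[
\int_s^t|\bmu(t')|_*^2\dd t'\le\int_s^t\langle\bmu(t'),\bmu(s)\rangle_*\dd t'
+\frac\gamma2(t-s)\,\nu([s,t]).
\]
Now integrate over $t'\in(s,t)$ the identity
\[
|\bmu(t')-\bmu(s)|_*^2=\big(|\bmu(s)|_*^2-|\bmu(t')|_*^2\big)
+2\big(|\bmu(t')|_*^2-\langle\bmu(t'),\bmu(s)\rangle_*\big).
\]
The last inequality and \eqref{drop} give \eqref{key} with
$\lambda=\lambda_0+(1+\gamma)\nu$.
\end{proof}

\begin{corollary}\label{avg}
Let $I$ be a bounded interval with left endpoint $t>0$. Let $J\subset I$ be an
interval with $|J|=|I|/16$. Then, with $C=C(\Omega)$,
\begin{gather}
\|\mm_I-\mm(t)\|_{\cH^1}^2+\|\mm_J-\mm_I\|_{\cH^1}^2\le C\lambda(\overline I),
\label{avg1}\\
\|\mm_I\|_{\cH^3}^2\le C\,\nu(I)/|I|.\label{avg3}
\end{gather}
\end{corollary}
\begin{proof}
Jensen's inequality and \eqref{key} give $|\mm_I-\mm(t)|_*^2\le\lambda(\overline I)$
and $|\mm_J-\mm(t)|_*^2\le16\lambda(\overline I)$. This proves \eqref{avg1}. By
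\eqref{weak}, the functions $m_I$ and $(m_\Gamma)_I$ have zero mean and solve
\[
\Delta m_I=(\partial_t\varphi)_I\ \text{ in }\Omega,\qquad
\dn m_I=0\ \text{ on }\Gamma,\qquad
\Delta_\Gamma(m_\Gamma)_I=(\partial_t\psi)_I\ \text{ on }\Gamma.
\]
Since $\|(\partial_t\bphi)_I\|_{\cH^1}^2\le\nu(I)/|I|$, elliptic regularity gives
\eqref{avg3}.
\end{proof}

\section{Separation from Pure States}

\subsection{Elliptic lemmas}
In this subsection, $\bu\in\cE_M$ and $(\mu,\theta)=\bmu[\bu]$. The first lemma is a
standard truncation argument. The treatment of the Robin term follows \cite{LvWu}.

\begin{lemma}\label{bdd}
If $\bmu[\bu]\in\cL^\infty$, then $\|\bu\|_{\cL^\infty}<1$.
\end{lemma}
\begin{proof}
Choose $k\in(0,1)$ such that $\beta(k)>\|\mu-\pi(u)\|_{L^\infty}$ and
$\beta_\Gamma(k)>\|\theta-\pi_\Gamma(u_\Gamma)\|_{L^\infty}$. The pair
$\bz=((u-k)^+,(u_\Gamma-k)^+)$ belongs to $\cH^1_K$. Since $y\mapsto(y-k)^+$ is
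nondecreasing, $\mathfrak a(\bu,\bz)\ge0$. Hence \eqref{ell} gives
\[
\int_\Omega\big(\beta(u)+\pi(u)-\mu\big)z\dd x
+\int_\Gamma\big(\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)-\theta\big)z_\Gamma\dd S\le0.
\]
The factors in parentheses are positive wherever $z>0$, respectively
$z_\Gamma>0$. Thus $\bz=0$. The lower bound is proved in the same way.
\end{proof}

The next lemma excludes contact at the boundary. For surface potentials of
logarithmic type, its conclusion on $u_\Gamma$ corresponds to a result of \cite{KS}.

\begin{lemma}\label{bdry}
Suppose that $d=2$, or that $d=3$ and one of {\rm(A5)}, {\rm(A6)} holds. Then
$|u_\Gamma|<1$ and $|u|<1$ everywhere on $\Gamma$.
\end{lemma}
\begin{proof}
We have $-\Delta_\Gamma u_\Gamma+\beta_\Gamma(u_\Gamma)=f$, where
$f=\theta-\pi_\Gamma(u_\Gamma)-\dn u$. Let $v_k$ be the truncation of $u_\Gamma$ at
$\pm(1-1/k)$. Test the equation with $|\beta_\Gamma(v_k)|^{q-2}\beta_\Gamma(v_k)$,
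drop the nonnegative gradient term, and let $k\to+\infty$. This gives
\begin{equation}\label{Lq}
\|\beta_\Gamma(u_\Gamma)\|_{L^q(\Gamma)}\le\|f\|_{L^q(\Gamma)},\qquad2\le q<+\infty.
\end{equation}
Since $\dn u\in H^{1/2}(\Gamma)\subset L^4(\Gamma)$, we have $f\in L^4(\Gamma)$. Thus
$u_\Gamma\in W^{2,4}(\Gamma)$, and $u_\Gamma$ is Lipschitz. In addition,
$\Delta u\in L^4(\Omega)$. If $K=0$, then $u|_\Gamma=u_\Gamma\in W^{7/4,4}(\Gamma)$. If
$K>0$, then $\dn u=(u_\Gamma-u)/K\in W^{3/4,4}(\Gamma)$, because $u\in W^{1,4}(\Omega)$.
In both cases elliptic regularity gives
$u\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. Therefore $\dn u$ is bounded.

If $d=2$, then $\theta\in H^1(\Gamma)\subset L^\infty(\Gamma)$. By \eqref{Lq},
$\beta_\Gamma(u_\Gamma)$ is bounded, so $|u_\Gamma|<1$ on $\Gamma$.

If $d=3$, then $\|f\|_{L^q(\Gamma)}\le C\sqrt q$ by Lemma \ref{ineq}(iii). Suppose that
$u_\Gamma=1$ at some point. For small $\delta$, we then have $u_\Gamma\ge1-\delta$ on a
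set of area at least $c\delta^2$. Taking $q=|\ln\delta|$ in \eqref{Lq}, we get
\[
\beta_\Gamma(1-\delta)\le C\sqrt q\,(c\delta^2)^{-1/q}\le C|\ln\delta|^{1/2}.
\]
By (A2), $b_+(\delta)\le C|\ln\delta|^{1/2}$ for small $\delta$. This contradicts each
of (A5) and (A6). The value $-1$ is excluded in the same way.

For $K=0$ the proof is complete. Let $K>0$ and suppose that $u(x)=1$ at some
$x\in\Gamma$. Then $x$ is a maximum point of $u\in C^1(\overline\Omega)$, so
$\dn u(x)\ge0$. But $K\dn u(x)=u_\Gamma(x)-1<0$, a contradiction. The case $u(x)=-1$
is symmetric.
\end{proof}

For interior points we use the radial kernel that vanishes outside the unit ball
$B_1$ and is given in $B_1$ by
\[
\eta(x)=\frac2{|B_1|}\big(|x|^2-1-2\ln|x|\big)\quad(d=2),\qquad
\eta(x)=\frac5{3|B_1|}\,\frac{(1-|x|)^2(2+|x|)}{|x|}\quad(d=3).
\]
Direct computation shows that $\eta\ge0$, $\eta\in L^2$, $\int\eta=1$, and that
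$\Delta\eta$ equals $2(d+2)$ times the difference between the normalized indicator
of $B_1$ and the Dirac mass at $0$. Consequently, for $f\in H^2(B_r(x))$,
\begin{equation}\label{mean}
(\eta_r*\Delta f)(x)=\frac{2(d+2)}{r^2}
\Big(\frac1{|B_r|}\int_{B_r(x)}f\dd y-f(x)\Big).
\end{equation}
Define the nonincreasing functions
\[
\Phi_\pm(r)=\inf_{y>0}\Big(\frac y{r^2}+b_\pm(y)\Big).
\]
Distinguishing the cases $y\ge\delta$ and $y\le\delta$, we see that
\begin{equation}\label{Phi}
\Phi_\pm(r)\ge\min\{\delta/r^2,\ b_\pm(\delta)\},\qquad\forall\,\delta>0.
\end{equation}
Under (A6), take $\delta=r$ if $p=0$ and $\delta=r^{2/(1+p)}$ if $p>0$. For small $r$,
this gives
\begin{equation}\label{Phi6}
\Phi_\pm(r)\ge
\begin{cases}c|\ln r|,&p=0,\\ c\,r^{-\alpha},&p>0,\end{cases}
\qquad\text{where }\alpha=\frac{2p}{1+p}=\frac{1-a_p}2.
\end{equation}

\begin{lemma}[Mean value inequality]\label{mv}
There are $c_*=c_*(d)>0$ and $r_M>0$ with the following property. If
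$\bu\in\cE_M$, $r\le r_M$, $B_r(x)\subset\Omega$ and $\pm u(x)\ge1/2$, then
\[
\pm(\eta_r*\mu)(x)\ge c_*\Phi_\pm(r)-2(d+2)\frac{1\mp u(x)}{r^2}-\max_{[-1,1]}|\pi|.
\]
\end{lemma}
\begin{proof}
We treat the upper sign. By uniform H\"older continuity, we can choose $r_M$ so that
$u\ge0$ in $B_r(x)$. Put $\rho=1-u$, and let $\bar\rho>0$ be its mean value over
$B_r(x)$. In this ball,
\[
\mu=\Delta\rho+b_+(\rho)+\pi(u),\qquad b_+(\rho)\ge0.
\]
Let $A=4|B_1|\|\eta\|_{L^2}^2$. By Markov's inequality, the set
$Z=\{y\in B_r(x):\rho(y)>A\bar\rho\}$ has measure at most $|B_r|/A$. Hence
\[
\int_Z\eta_r(x-y)\dd y\le r^{-d/2}\|\eta\|_{L^2}|Z|^{1/2}\le\frac12.
\]
It follows that $(\eta_r*b_+(\rho))(x)\ge\frac12b_+(A\bar\rho)$. By \eqref{mean},
\[
(\eta_r*\mu)(x)\ge2(d+2)\frac{\bar\rho-\rho(x)}{r^2}+\frac12b_+(A\bar\rho)
-\max_{[-1,1]}|\pi|.
\]
The claim follows with $c_*=\min\{2(d+2)/A,\,1/2\}$.
\end{proof}

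\subsection{Instantaneous separation}
\begin{proof}[\textbf{Proof of Theorem \ref{inst}}]
Let $M=M(\tau)$. It suffices to show that $\|\bu\|_{\cL^\infty}<1$ for every
$\bu\in\cE_M$. Indeed, Lemma \ref{compact} then gives
$\max_{\cE_M}\|\bu\|_{\cL^\infty}<1$, and $\bphi(t)\in\cE_M$ for all $t\ge\tau$.

Suppose that this fails for some $\bu$. By Lemma \ref{bdry}, $|u(x)|=1$ at some
$x\in\Omega$. We may assume $u(x)=1$, and we write $b=b_+$, $\Phi=\Phi_+$. Lemma
\ref{mv} and the Cauchy-Schwarz inequality give, for some $r_0\in(0,1/2)$,
\begin{equation}\label{PhiL2}
\Phi(r)^2\le C+Cr^{-d}\int_{B_r(x)}\mu^2\dd y,\qquad0<r\le r_0.
\end{equation}

Let $d=3$. Fubini's theorem and Hardy's inequality (Lemma \ref{ineq}(ii)) yield
\[
\int_0^{r_0}\Phi(r)^2\dd r\le C+C\int_{B_{r_0}(x)}\frac{\mu(y)^2}{|y-x|^2}\dd y<+\infty.
\]
The function $r(\delta)=(\delta/b(\delta))^{1/2}$ is of class $C^1$ on $(0,1/2]$ and
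tends to $0$ as $\delta\to0$. Since $b$ decreases,
$r'(\delta)\ge\frac12(\delta b(\delta))^{-1/2}$. By \eqref{Phi},
$\Phi(r(\delta))\ge b(\delta)$. Changing variables, we find that
$b^{3/2}\delta^{-1/2}$ is integrable near $0$. This contradicts (A5).

Let $d=2$. We have $\int_s^{r_0}r^{-3}(\ln r)^{-2}\dd r\le Cs^{-2}(\ln s)^{-2}$ for
$0<s<r_0$. Hence \eqref{PhiL2} and Lemma \ref{ineq}(ii) give
\[
\int_0^{r_0}\frac{\Phi(r)^2}{r\ln^2r}\dd r
\le C+C\int_{B_{r_0}(x)}\frac{\mu(y)^2}{|y-x|^2\ln^2|y-x|}\dd y<+\infty.
\]
Since $\Phi$ is nonincreasing, this implies $\Phi(r)^2\le C|\ln r|$. In particular,
$\Phi(r)<1/r$ for small $r$. Then \eqref{Phi} with $\delta=r$ gives $\Phi(r)\ge b(r)$
for small $r$, and the last display contradicts (A5).
\end{proof}

\section{Size of the Contact Set}

\subsection{Exceptional times}
\begin{proof}[\textbf{Proof of Theorem \ref{times}}]
Fix $s\in(0,1)$. By Lemma \ref{dens}, for $\mathscr H^s$-almost every $t>0$,
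\begin{equation}\label{good}
\lambda([t,t+h])=O(h^s),\qquad\nu([t,t+h])=o(h^s)\qquad\text{as }h\downarrow0.
\end{equation}
We show, for the relevant values of $s$, that no such $t$ belongs to $\mathcal T$.
Constants may now depend on $t$.

Put $I_j=[t,t+16^{-j}]$. Let $\vartheta=1/4$ if $d=3$, and $\vartheta=s/2$ if $d=2$.
Lemma \ref{ineq}(i), Corollary \ref{avg} and \eqref{good} give, as $j\to+\infty$,
\begin{gather}
\|\mm_{I_{j+1}}-\mm_{I_j}\|_{\cL^\infty}
\le C\lambda(I_j)^{\frac{1-\vartheta}2}\big(16^j\nu(I_j)\big)^{\frac\vartheta2}
=o\big(4^{j(\vartheta-s)}\big),\label{incr}\\
\|\mm(t)-\mm_{I_j}\|_{\cH^1}\le C4^{-js}.\label{rest}
\end{gather}

(1) Let $(d-2)/4<s<1$, so that $\vartheta<s$. Each $\mm_{I_j}$ is bounded by
\eqref{avg3}, and the increments \eqref{incr} are summable. Hence $\mm_{I_j}$
converges in $\cL^\infty$, and by \eqref{rest} its limit is $\mm(t)$. Thus
$\bmu(t)\in\cL^\infty$, and Lemma \ref{bdd} gives $t\notin\mathcal T$. We conclude
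that $\mathscr H^s(\mathcal T)=0$ for every such $s$.

(2) Let $d=3$ and $s=a_p/4$. Then $4^{\vartheta-s}=2^\alpha$, with $\alpha$ as in
\eqref{Phi6}. Summing \eqref{incr}, we obtain
\begin{equation}\label{sum}
\|m_{I_j}\|_{L^\infty(\Omega)}=
\begin{cases}o(j),&p=0,\\ o(2^{j\alpha}),&p>0.\end{cases}
\end{equation}
Suppose that $t\in\mathcal T$. By Lemma \ref{bdry}, $\varphi(x,t)=\pm1$ for some
$x\in\Omega$. Let $r=2^{-j}$ with $j$ large. Lemma \ref{mv} gives
\[
c_*\Phi_\pm(2^{-j})-C\le|(\eta_r*m(t))(x)|.
\]
On the other hand, $\|\eta_r\|_{L^{6/5}}=Cr^{-1/2}$ and
$H^1(\Omega)\subset L^6(\Omega)$. By \eqref{rest}, for every integer $k\ge0$,
\begin{align*}
|(\eta_r*m(t))(x)|
&\le\|m_{I_{j+k}}\|_{L^\infty(\Omega)}+C2^{j/2}\|m(t)-m_{I_{j+k}}\|_{H^1(\Omega)}\\
&\le\|m_{I_{j+k}}\|_{L^\infty(\Omega)}+C2^{j\alpha}4^{-ks},
\end{align*}
with $C$ independent of $j$ and $k$. If $p=0$, then $\alpha=0$, and the choice $k=0$
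gives $\Phi_\pm(2^{-j})=o(j)$. If $p>0$, then \eqref{sum} gives
\[
\limsup_{j\to+\infty}2^{-j\alpha}\Phi_\pm(2^{-j})\le C4^{-ks}\qquad\text{for every }k,
\]
so the upper limit is zero. Both conclusions contradict \eqref{Phi6}.
\end{proof}

\subsection{Separation outside a polar set}
Theorem \ref{points} rests on the following statement about measures.

\begin{proposition}\label{cap}
Let $d=3$, assume {\rm(A6)}, and let $\tau>0$. Let $a=1$ if $p=0$, and let
$a\in(a_p,1)$ if $p>0$. Then every Borel probability measure $\sigma$ on
$\mathcal C_\tau$ satisfies
\[
\iint\mathrm d_*(z,z')^{-a}\dd\sigma(z)\dd\sigma(z')=+\infty.
\]
\end{proposition}
\begin{proof}
Suppose that the integral is finite. After restricting and normalizing $\sigma$, we
may assume that $\varphi=1$ on its support; the case $\varphi=-1$ is symmetric. Write
$z=(x,t)$, $z'=(x',t')$, and set
\[
\varepsilon_n^2=\iint_{\{|t-t'|\le16^{-n}\}}\mathrm d_*(z,z')^{-a}\dd\sigma(z)\dd\sigma(z').
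\]
The sequence $\varepsilon_n$ is bounded and nonincreasing.

By Lemma \ref{bdry}, the compact set $\mathcal S_\tau$ lies in $\Omega$. Put
$M=M(\tau/2)$ and fix $j_0\ge1$ such that
\[
2^{-j_0}<\min\{r_M,\operatorname{dist}(\mathcal S_\tau,\Gamma)\},\qquad
16^{-j_0}\le\tau/2.
\]
For $n\ge j_0$, let $\mathcal D_n$ be the family of intervals
$[k16^{-n},(k+1)16^{-n})$, $k\in\mathbb N$, that meet $[\tau,T_{\rm SP}]$. They all lie
in $[\tau/2,T_{\rm SP}+1]$, and each point belongs to at most two of their closures.
Therefore
\begin{equation}\label{mass}
\sum_{I\in\mathcal D_n}\nu(I)\le\sum_{I\in\mathcal D_n}\lambda(\overline I)\le C,
\end{equation}
uniformly in $n$. For an interval $I$, define the measure
$\sigma_I(B)=\sigma(B\times I)$ on $\mathcal S_\tau$. For $r\le2^{-j_0}$ and $n\ge j_0$,
we consider
\[
U(r,n)=\sum_{I\in\mathcal D_n}\int(\eta_r*m_I)\dd\sigma_I.
\]
We estimate $U(2^{-j},2j)$ from below and from above. Constants are independent of
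$r$, $n$ and $j$.

\emph{Step 1. Lower bound.} Agmon's inequality, \eqref{bounds} and \eqref{CS} give
\[
\|\varphi(t)-\varphi(t')\|_{L^\infty(\Omega)}\le C|t-t'|^{1/4},
\qquad t,t'\in[\tau/2,T_{\rm SP}+1].
\]
Let $r=2^{-j}$ and $I\in\mathcal D_{2j}$, so that $|I|=r^8$. If $\varphi(x,t)=1$ and
$t\in I$, then $1-\varphi(x,t')\le Cr^2$ for every $t'\in I$. For large $j$, Lemma
\ref{mv} gives $(\eta_r*m(t'))(x)\ge c_*\Phi_+(r)-C$. Averaging over $t'\in I$ and
integrating with respect to $\sigma$, we obtain
\begin{equation}\label{lower}
U(2^{-j},2j)\ge c_*\Phi_+(2^{-j})-C.
\end{equation}

\emph{Step 2. A pairing inequality.} Let $\omega\in L^2(\mathbb R^3)$ be radial and
supported in $\overline B_1$, and let $2^{-n}\le r\le2^{-j_0}$. If $t$ and $t'$ lie in the
same interval of $\mathcal D_n$, then $\mathrm d_*(z,z')\le|x-x'|+r$. Since $a\le1$, this
implies
\[
\frac1{|x-x'|+r}\le r^{a-1}\mathrm d_*(z,z')^{-a}.
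\]
Apply Lemma \ref{pair} to each $\sigma_I$, and then the Cauchy-Schwarz inequality to
the sum over $I$. For any functions $g^I\in H^1(\Omega)$, we get
\begin{equation}\label{pairing}
\Big|\sum_{I\in\mathcal D_n}\int(\omega_r*g^I)\dd\sigma_I\Big|
\le C_\omega\,r^{\frac{a-1}2}\,\varepsilon_n
\Big(\sum_{I\in\mathcal D_n}\|g^I\|_{H^1(\Omega)}^2\Big)^{1/2}.
\end{equation}

\emph{Step 3. Refinement in time.} For $J\in\mathcal D_{n+1}$, let
$\widehat J\in\mathcal D_n$ be the interval containing $J$. Then
\[
U(r,n+1)-U(r,n)=\sum_{J\in\mathcal D_{n+1}}\int\eta_r*(m_J-m_{\widehat J})\dd\sigma_J.
\]
By \eqref{avg1} and \eqref{mass},
$\sum_J\|m_J-m_{\widehat J}\|_{H^1(\Omega)}^2\le C$. Hence \eqref{pairing} gives
\begin{equation}\label{tstep}
|U(r,n+1)-U(r,n)|\le Cr^{\frac{a-1}2}\varepsilon_n,\qquad2^{-n-1}\le r\le2^{-j_0}.
\end{equation}

\emph{Step 4. Refinement in space.} The function $\eta_{1/2}-\eta$ is radial and square
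integrable. It is supported in $\overline B_1$ and has integral zero. By Newton's
theorem, its Newtonian potential vanishes outside $B_1$. Thus
$\eta_{1/2}-\eta=\Delta\zeta$ for a radial $\zeta\in H^2(\mathbb R^3)$ supported in
$\overline B_1$. Scaling gives $\eta_{r/2}-\eta_r=r^2\Delta(\zeta_r)$.

Take $r=2^{-n}$. Since $\Delta m_I=(\partial_t\varphi)_I$, we have
\[
U(r/2,n)-U(r,n)=\sum_{I\in\mathcal D_n}\int(\zeta_r*g^I)\dd\sigma_I,
\qquad g^I=r^2(\partial_t\varphi)_I.
\]
Here $|I|=r^4$, so $\|g^I\|_{H^1(\Omega)}^2\le r^4\nu(I)/|I|=\nu(I)$. By \eqref{mass} and
\eqref{pairing},
\begin{equation}\label{xstep}
|U(2^{-n-1},n)-U(2^{-n},n)|\le C2^{\frac{n(1-a)}2}\varepsilon_n.
\end{equation}

\emph{Step 5. Upper bound.} Alternating \eqref{xstep} and \eqref{tstep}, we pass from
$(2^{-j_0},j_0)$ to $(2^{-j},j)$. Then we use \eqref{tstep} another $j$ times to reach
$(2^{-j},2j)$. All radii involved are at least $2^{-j}$. Together with \eqref{lower},
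this gives for large $j$
\begin{equation}\label{final}
\Phi_+(2^{-j})\le C+C2^{\frac{j(1-a)}2}\sum_{n=j_0}^{2j}\varepsilon_n.
\end{equation}
If $p>0$, then $(1-a)/2<\alpha$. The right-hand side of \eqref{final} is therefore
$o(2^{j\alpha})$, which contradicts \eqref{Phi6}.

\emph{Step 6. The logarithmic case.} Let $p=0$ and $a=1$. We first claim that
$\sigma(\Omega\times\{t_0\})=0$ for every $t_0$. Otherwise,
$\varsigma(B)=\sigma(B\times\{t_0\})$ defines a nonzero measure with
$\iint|x-x'|^{-1}\dd\varsigma\dd\varsigma<+\infty$. Lemmas \ref{mv} and \ref{pair} then give
\[
\big(c_*\Phi_+(r)-C\big)\varsigma(\Omega)\le\int(\eta_r*m(t_0))\dd\varsigma\le C
\]
for all small $r$. This is impossible, since $\Phi_+(r)\to+\infty$ as $r\to0$.

By the claim and Fubini's theorem, $\{t=t'\}$ is a null set for $\sigma\otimes\sigma$.
Dominated convergence now gives $\varepsilon_n\to0$. Then \eqref{final} yields
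$\Phi_+(2^{-j})=o(j)$, which contradicts \eqref{Phi6}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{points}}]
Lemma \ref{bdry} shows that $\mathcal S_\tau\subset\Omega$. Proposition \ref{cap} and
Lemma \ref{frost} give $\dim_*\mathcal C_\tau\le a_p$. The projection $(x,t)\mapsto x$ is
Lipschitz with respect to $\mathrm d_*$, so $\dim\mathcal S_\tau\le\dim_*\mathcal C_\tau$.

To prove that $\mathcal S_\tau$ is polar, note that (A6) for any $p$ implies (A6) for
$p=0$. Let $\varsigma$ be a probability measure on $\mathcal S_\tau$. The function
\[
t(x)=\min\{t:(x,t)\in\mathcal C_\tau\}
\]
is lower semicontinuous on $\mathcal S_\tau$, because $\mathcal C_\tau$ is compact. Hence
the image $\sigma$ of $\varsigma$ under $x\mapsto(x,t(x))$ is a Borel probability measure
on $\mathcal C_\tau$. By Proposition \ref{cap},
\[
\iint\frac{\dd\varsigma(x)\dd\varsigma(x')}{|x-x'|}
\ge\iint\frac{\dd\sigma(z)\dd\sigma(z')}{\mathrm d_*(z,z')}=+\infty.
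\]
Thus $\mathcal S_\tau$ is polar.

Finally, let $D\subset\overline\Omega\setminus\mathcal S_\tau$ be compact. The continuous
function $|\varphi|$ is less than $1$ on the compact set $D\times[\tau,T_{\rm SP}]$. By
Lemma \ref{bdry}, the same is true of $|\psi|$ on $\Gamma\times[\tau,T_{\rm SP}]$. Both
maxima are therefore less than $1$. Proposition \ref{known}(iv) covers
$t\ge T_{\rm SP}$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Useful tools}
The first lemma collects the classical inequalities of Agmon, Hardy, Leray and
Trudinger in the forms used above.

\begin{lemma}\label{ineq}
{\rm(i)} If $d=3$, then
$\|f\|_{L^\infty(\Omega)}\le C\|f\|_{H^1(\Omega)}^{1/2}\|f\|_{H^2(\Omega)}^{1/2}$. Moreover,
\[
\|\bm f\|_{\cL^\infty}\le C\|\bm f\|_{\cH^1}^{1-\vartheta}\|\bm f\|_{\cH^3}^{\vartheta},
\]
with $\vartheta=1/4$ if $d=3$, and with any $\vartheta\in(0,1)$ if $d=2$.

{\rm(ii)} Let $f\in H^1(B_R)$ with $R<1/2$. Then $f/|x|\in L^2(B_R)$ if $d=3$, and
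$f/(|x|\ln|x|)\in L^2(B_R)$ if $d=2$.

{\rm(iii)} If $d=3$, then $\|f\|_{L^q(\Gamma)}\le C\sqrt q\,\|f\|_{H^1(\Gamma)}$ for all
$q\in[2,+\infty)$.
\end{lemma}

\begin{lemma}\label{dens}
Let $\lambda$ and $\nu$ be Radon measures on $(0,+\infty)$, with $\nu$ absolutely
continuous, and let $s\in(0,1)$. Then \eqref{good} holds for $\mathscr H^s$-almost every $t$.
\end{lemma}
\begin{proof}
We use the density theorem \cite[Theorem 2.56]{AFP}. If a Radon measure $\kappa$
satisfies $\limsup_{h\downarrow0}h^{-s}\kappa((t-h,t+h))\ge\epsilon$ at every point of a
Borel set $B$, then $\kappa(B)\ge c_s\,\epsilon\,\mathscr H^s(B)$. We may work in a compact
subinterval of $(0,+\infty)$. Taking $\kappa=\lambda$ and letting $\epsilon\to+\infty$
proves the first assertion. For $\kappa=\nu$ and $\epsilon>0$, the inequality gives
$\mathscr H^s(B)<+\infty$. Hence $B$ is Lebesgue null and $\nu(B)=0$. The same inequality
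now gives $\mathscr H^s(B)=0$.
\end{proof}

\begin{lemma}[Frostman]\label{frost}
A compact metric space $(X,\mathrm d)$ of Hausdorff dimension greater than $a>0$
carries a Borel probability measure $\sigma$ with
$\iint\mathrm d(z,z')^{-a}\dd\sigma\dd\sigma<+\infty$.
\end{lemma}
Indeed, \cite[Theorem 8.17]{Ma} provides a probability measure with
$\sigma(B_r(z))\le Cr^{a'}$ for some $a'>a$. Summation over dyadic annuli bounds the
integral.

\begin{lemma}\label{pair}
Let $d=3$, and let $\omega\in L^2(\mathbb R^3)$ be radial and supported in
$\overline B_1$. Let $\varsigma$ be a finite measure supported at distance greater than
$r$ from $\Gamma$, inside $\Omega$. Then, for all $g\in H^1(\Omega)$,
\[
\Big|\int(\omega_r*g)\dd\varsigma\Big|\le C\|g\|_{H^1(\Omega)}
\Big(\iint\frac{\dd\varsigma(x)\dd\varsigma(x')}{|x-x'|+r}\Big)^{1/2},
\]
where $C$ depends only on $\omega$ and $\Omega$.
\end{lemma}
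\begin{proof}
Let $\widetilde g\in H^1(\mathbb R^3)$ be the image of $g$ under a bounded extension
operator. The left-hand side equals $|\int\widetilde g\,(\omega_r*\varsigma)\dd x|$, so it is
at most $\|\nabla\widetilde g\|_{L^2}\|\omega_r*\varsigma\|_{\dot H^{-1}}$. If $\mathcal G$
denotes the Newtonian kernel, then
\[
\|\omega_r*\varsigma\|_{\dot H^{-1}}^2
=\iint(\mathcal G*\omega_r*\omega_r)(x-x')\dd\varsigma(x)\dd\varsigma(x').
\]
The function $\omega*\omega$ is bounded and supported in $\overline B_2$. Hence
$|\mathcal G*\omega*\omega|\le C/(|x|+1)$, and by scaling
$|\mathcal G*\omega_r*\omega_r|\le C/(|x|+r)$.
\end{proof}

\end{document}
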